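\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Fpbar{\overline{\FF}_p}
\def\Fbar{\overline{F}}
\def\Gt{\widetilde{\Gamma}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Twist-Recurrences and Uncompleted $p$-adic Algebraic Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a generalized power series
in $p$ to be algebraic over the Witt vectors of a perfect field. The series
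obtained from it by bounding the denominators of the exponents must satisfy
a linear recurrence and, asymptotically, a linear differential equation,
both with overconvergent coefficients.
\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$.
In \cite{K2}, with corrections in \cite{K3}, Kedlaya described the $p$-adic
completion of the algebraic closure of $W(K)$ by conditions on the digits
$x_i$ of a generalized $p$-adic series $x=\sum_{i \in \QQ} [x_i]p^i$. He
left open the problem of recognizing the algebraic elements within the
completion; it is restated as an open question by Wang and Yuan
\cite[Question~1.1]{WY2}. In this paper we give such a criterion.

The criterion concerns the truncations
\[
T_k x = \sum_{j \in \ZZ} [x_{j/N}]\, p^{j/N}, \qquad N = ap^k,
\]
which are ordinary Laurent series in $p^{1/N}$ and in general do not
converge to $x$. We show (Theorem~\ref{main}) that $x$ is algebraic if and
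only if its exponents lie in $a^{-1}\ZZ[1/p]$ for some $a$, and the $T_kx$
satisfy both a linear recurrence in $k$ and, in the limit, a linear
differential equation in $p^{1/N}$. The coefficients of these relations are
fixed overconvergent series evaluated at $p^{1/N}$. Imposing only the
recurrence, and only modulo each power of $p$, describes the completion
(Theorem~\ref{completion}). Over $\QQ_p$ there is also a criterion with a
single relation: infinitely many of the points $(p^{1/N}, T_kx)$ must lie on
one analytic curve (Theorem~\ref{curve}). Finally, we determine all
algebraic relations among the series which satisfy the recurrence
(Theorem~\ref{relations}), and show that polynomial coefficients suffice
only for algebraic series with bounded denominators (Theorem~\ref{rigid}).

Our method is to solve the recurrence by the periods of a $p$-adic Galois
representation, and then to recover $x$ from these periods by comparing
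leading exponents. The differential equation forces the representation to
have finite image, by theorems of Kedlaya and Tsuzuki. The rings involved
are described in Section~\ref{sec:def}, and the recurrences in
Section~\ref{sec:twi}.

\section{Generalized power series} \label{sec:def}

We begin with a short account of earlier work. The $p$-adic counterparts of
Hahn's series were suggested by Lampert \cite{lamp} and constructed by
Poonen \cite{poonen}. The results of \cite{K2} rest on the description in
\cite{K1} of the algebraic closure of $K((t))$ by twist-recurrences among
coefficients. That description is correct for $K = \Fpbar$ but not in
general, and was replaced in \cite{K3} by one using automata; see
\cite[Theorem~13.4]{K3} for mixed characteristic. For algebraicity itself,
a number of necessary conditions are known. Those of Lampert and Poonen are
recalled in Proposition~\ref{LP}. Wang and Yuan showed that
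$\sum_{k \geq 1} p^{-1/p^k}$ is transcendental \cite{WY1}, as are other
series with sparse support \cite{WY2}. In \cite{WY3} they prove that the
support of a series algebraic over $\QQ_p$ is finite or has order type
$\omega$ or $\omega^\omega$, and that if moreover $\sum x_it^i$ is algebraic
over $\FF_p((t))$, then the exponents have bounded denominators.

Put $W = W(K)$ and $F = W[1/p]$, and let $\sigma$ be the Frobenius of $W$.
Let $L$ be the quotient of the ring $W((t^\QQ))$ of series with well-ordered
support by the ideal of those $\sum c_it^i$ with
$\sum_{n \in \ZZ} c_{i+n}p^n = 0$ for all $i$. By \cite{poonen}, $L$ is a
complete algebraically closed field, and each element is uniquely of the
form $\sum [x_i]p^i$ with $x_i \in K$ and well-ordered support. Its
valuation $v$ gives the least exponent. Let $\Fbar$ be the algebraic closure
of $F$ in $L$, and $C$ the closure of $\Fbar$.

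Throughout, $a$ and $a'$ denote positive integers prime to $p$. Let $L_a$ be
the subfield of series supported on $a^{-1}\ZZ[1/p]$.

\begin{prop}[Lampert, Poonen] \label{LP}
Every element of $\Fbar$ lies in some $L_a$. If $K$ is algebraic over a
perfect subfield $K_0$, then $x \in L$ is algebraic over $W(K_0)$ if and
only if $x \in \Fbar$ and the digits of $x$ generate a finite extension of
$K_0$.
\end{prop}
\begin{proof}
Each character $\chi: \QQ/\ZZ[1/p] \to K^\times$ defines an $F$-automorphism
$\sum [x_i]p^i \mapsto \sum[\chi(i)x_i]p^i$ of $L$. An algebraic element has
finite orbit, so its support generates a finite subgroup of $\QQ/\ZZ[1/p]$.
The group $\Gal(K/K_0)$ also acts on the digits, so an element algebraic
over $W(K_0)$ has digits in a finite extension. Conversely, if $x \in \Fbar$
has digits in a finite extension $K_1$, then its minimal polynomial over $F$
is fixed by $\Gal(K/K_1)$, and so has coefficients in $W(K_1)[1/p]$.
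\end{proof}

The following notation depends on $a$, which we display only when it varies:
\[
N_k = ap^k, \quad \varpi_k = p^{1/N_k}, \quad F_k = F(\varpi_k), \quad
F_\infty = \bigcup_k F_k, \quad G = \Gal(\Fbar/F_\infty).
\]
Let $T_k: L \to F_k$ be the truncation of the introduction. It is induced by
discarding the exponents outside $N_k^{-1}\ZZ$ in $W((t^\QQ))$, so it is
$F_k$-linear. We have $v(T_kx) \geq v(x)$, with equality for large $k$ if
$v(x) \in a^{-1}\ZZ[1/p]$. If $x \in L_a$, then $T_kx$ does not change when
$a$ is replaced by a multiple $a'$.

We next recall some standard rings; see \cite{K4, K5}. As in \cite{K2}, we
identify $W(K((t^\QQ)))$ with the ring of series $y = \sum y_it^i$ over $W$
whose support is well-ordered modulo each power of $p$. Its Frobenius is
$\varphi(y) = \sum \sigma(y_i)t^{pi}$. Let $w_n(y)$ be the least exponent of
$y$ modulo $p^{n+1}$. We call $y$ \emph{overconvergent} if for some $c>0$ we
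have $w_n(y) \geq -c(n+1)$ for all $n \geq 0$.

Let $C^\flat$ be the completed algebraic closure of $K((t))$ in
$K((t^\QQ))$, and let $\Gt$ be the ring of overconvergent elements of
$W(C^\flat)$. Put $s = t^{1/a}$, and let $\Gamma \subset \Gt$ consist of the
overconvergent Laurent series in $s$:
\[
\Gamma = \Big\{ \sum_{j \in \ZZ} c_j s^j: c_j \in W, \quad
\liminf_{j \to \infty} v(c_{-j})/j > 0 \Big\}.
\]
Both are henselian discrete valuation rings with uniformizer $p$, and
$\Gamma$ has residue field $K((s))$. Put $\cE^\dagger = \Gamma[1/p]$, and
let $\cE$ be its $p$-adic completion.

For $y \in \Gt$ and $p^k > c$, the sum
\[
\theta_k(y) = \sum_i \sigma^{-k}(y_i)\, p^{i/p^k}
\]
converges once the coefficients are expanded in powers of $p$, and
$v(\theta_k(y)) \geq -cp^{-k}$. The map $\theta_k$ is Fontaine's map
composed with $\varphi^{-k}$, and it takes values in $C$. It respects sums
and products for large $k$, and $\theta_k \circ \varphi = \theta_{k-1}$.
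For $y \in \Gamma$, the value $\theta_k(y) \in F_k$ is obtained by applying
$\sigma^{-k}$ to the coefficients and setting $s = \varpi_k$. If $y$ is a
unit of $\Gt$, it is the sum of a Teichm\"uller element and a multiple of
$p$, so
\begin{equation} \label{unit}
v(\theta_k(y)) = w_0(y)p^{-k} \qquad \mbox{for large $k$}.
\end{equation}
Let $T: \Gt \to \Gamma$ discard the exponents outside $a^{-1}\ZZ$, a device
going back to de~Jong (see \cite[\S 4]{K4}). Then
\begin{equation} \label{commute}
T_k \circ \theta_k = \theta_k \circ T.
\end{equation}

The tilting equivalence \cite[Theorem~3.7]{scholze}, \cite{K5} identifies
$G$ with the absolute Galois group of $K((s))$, in such a way that the
$\theta_k$ are $G$-equivariant. Each open normal subgroup $H$ of $G$ thus
determines a finite \'etale extension $\Gamma_H \subset \Gt$ of $\Gamma$
with group $G/H$. It is stable under $\varphi$ and is spanned over $\Gamma$
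by $\varphi(\Gamma_H)$. The following lemma is also standard
(cf.\ \cite{fontaine}).

\begin{lemma} \label{solve}
For $A \in \GL_r(\Gamma)$, there exists $U \in \GL_r(\Gt)$ with
$\varphi(U) = AU$. It is unique up to right multiplication by
$\GL_r(\ZZ_p)$. In particular, $g(U) = U\rho(g)$ for a representation
$\rho: G \to \GL_r(\ZZ_p)$.
\end{lemma}
\begin{proof}
As $C^\flat$ is algebraically closed, Lang's theorem and successive
approximation give a solution in $\GL_r(W(C^\flat))$. Choose $c$ with
$w_n(A) \geq -c(n+1)$ for all $n$. The inequality
$p\,w_n(U) \geq \min_{i+j=n} (w_i(A) + w_j(U))$ gives
$w_n(U) \geq -c(n+1)$ by induction on $n$. The rest follows because the
fixed ring of $\varphi$ is $\ZZ_p$.
\end{proof}

\section{Twist-recurrent sequences} \label{sec:twi}

Let $\cS$ be the ring of sequences $y = (y_k)$ in $L$, two sequences being
identified if they agree for large $k$. Let $\varphi$ act on $\cS$ by
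$(\varphi y)_k = y_{k-1}$. We regard $L$ as the subring of constant
sequences. The map $\theta = (\theta_k)$ is a $\varphi$-equivariant
embedding of $\Gt[1/p]$ in $\cS$, and we use it to view $\cS$ as a
$\Gamma$-module. For $x \in L$, write $\tau(x)$ for the sequence $(T_kx)$.

A \emph{twist-recurrence relation} of order $r \geq 1$ is an equation
\begin{equation} \label{twist}
y_{k-r} + \theta_k(d_{r-1})\,y_{k-r+1} + \cdots + \theta_k(d_0)\,y_k = 0
\qquad \mbox{for all large $k$},
\end{equation}
where $d_0, \dots, d_{r-1} \in \Gamma$ and $d_0$ is not divisible by $p$.
A sequence satisfying such a relation is \emph{twist-recurrent}. A series
$x \in L$ is \emph{twist-recurrent} if, for some $a$, it lies in $L_a$ and
$\tau(x)$ is twist-recurrent; the same then holds for the multiples $a'$ of
$a$. The name and the shape of the relation are borrowed from \cite{K1, K2}.
There the relation has constant coefficients and is imposed on digits,
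whereas we impose it on whole truncations.

Call a $\Gamma$-submodule $M$ of $\cS$ \emph{\'etale} if it is finitely
generated and $M = \Gamma\varphi(M)$. Such a module is torsion-free, hence
free, and $\varphi$ acts on any basis by an invertible matrix.

\begin{lemma} \label{etale}
A sequence $y$ is twist-recurrent if and only if it lies in an \'etale
module $M$. In that case, if $y \neq 0$, the module
$M_y = \sum_{i \geq 0} \Gamma\varphi^iy$ is \'etale, has a basis
$y, \varphi y, \dots, \varphi^{r-1}y$, and $y$ satisfies a relation of order
$r$. The twist-recurrent sequences form a $\Gamma$-algebra containing $L$.
\end{lemma}
\begin{proof}
If \eqref{twist} holds, then $M_y$ is finitely generated, and it is \'etale
because $d_0$ is a unit. Conversely, let $y \in M$ with $M$ \'etale. Then
$M \cap M_y[1/p]$ is a $\varphi$-stable direct summand of $M$, so the
determinant of $\varphi$ on it is a unit. The valuation of this determinant
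does not depend on the choice of a basis over $\cE^\dagger$, so $M_y$ is
\'etale. Let $r$ be its rank. The elements $y, \dots, \varphi^{r-1}y$ are
independent modulo $p$, as otherwise they would span a proper
$\varphi$-stable subspace of $M_y/pM_y$ containing $y$. So they form a
basis, on which $\varphi$ acts by an invertible companion matrix; this gives
\eqref{twist}. Finally, sums and products of \'etale modules are \'etale,
and so is $\Gamma b$ for $b \in L$.
\end{proof}

We refer to the relation just constructed as the \emph{minimal} relation of
$y$. The next lemma allows us to turn approximate identities into exact
ones.

\begin{lemma} \label{null}
A twist-recurrent sequence which tends to zero is eventually zero.
\end{lemma}
\begin{proof}
Put $\mu_k = \inf_{j \geq k} v(y_j)$. By \eqref{twist}, there is a constant
$c$ such that $\mu_k \geq \mu_{k+1} - cp^{-k}$ for all large $k$. Since
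$\sum p^{-k}$ converges and $\mu_k \to \infty$, we have $\mu_k = \infty$ for
large $k$.
\end{proof}

For an $F$-subspace $V$ of $L$, write $v(V)$ for the set of valuations of
its nonzero elements. Write $V\theta(\Gt)$ for the set of finite sums
$\sum b_i\theta(e_i)$ with $b_i \in V$ and $e_i \in \Gt$.

\begin{lemma} \label{lead}
Let $V$ be a finite-dimensional $F$-subspace of $L$.
\begin{enumerate}
\item[(a)] For each $x \in L \setminus V$, there exists $b \in V$ with
$v(x-b) \notin v(V)$.
\item[(b)] If $y \in V\theta(\Gt)$ and $v(y_k) = \mu \in \QQ$ for all large
$k$, then $\mu \in v(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Elements whose valuations are distinct modulo $\ZZ$ are linearly independent
over $F$, so $v(V)$ is a finite union of cosets of $\ZZ$. If
$v(x-b) \in v(V)$, we can increase $v(x-b)$ by changing $b$, because $L$ and
$F$ have the same residue field. As $v(V)$ is discrete and $V$ is closed,
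this process stops when $x \notin V$, proving (a). By (a), any elements
$b_1, \dots, b_m$ of $V$ representing the cosets form a basis of $V$.

For (b), write $y = \sum b'_l\theta(e_l)$. The $F$-span of the $e_l$ meets
$\Gt$ in a finite free $W$-module, whose reduction modulo $p$ is a
$K$-subspace of $C^\flat$. So the span has a basis of units $u_j \in \Gt$
with the $w_0(u_j)$ pairwise distinct. For large $k$, the term $y_k$ is an
$F$-linear combination of the products $b_i\theta_k(u_j)$. By \eqref{unit}
these have valuations $v(b_i) + w_0(u_j)p^{-k}$, which are distinct modulo
$\ZZ$ for large $k$. Hence $\mu$ is congruent modulo $\ZZ$ to one of them.
Letting $k \to \infty$ gives $\mu \in v(V)$.
\end{proof}

We end this section by explaining how to differentiate sequences. Let $\cB$
be the ring of bounded sequences with $y_k \in F_k$, modulo those tending to
zero. It is an $\cE^\dagger$-algebra via $\theta$. Let $\partial$ be the
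derivation $s\,d/ds$ of $\cE$. If $v(y_k) \geq -c$ for an integer $c$, write
$y_k = f(\varpi_k)$ with $f \in s^{-cN_k}W[[s]]$. Two choices of $f$ differ
by a multiple of $s^{N_k} - p$, so $(\partial f)(\varpi_k)$ is well defined
modulo $p^{k-c}$. We thus obtain a derivation $\partial$ of $\cB$, which does
not decrease valuations. It kills the constants in $F_\infty$ and satisfies
$\partial\varphi = p\varphi\partial$. We have
$\partial\theta = \theta\partial$ on $W((s))$, and hence on $\cE^\dagger$ by
$p$-adic approximation. For $x \in L$, the element $\partial^l\tau(x)$ is
represented by the sequence
\[
\sum_{j \in \ZZ} j^l\,[x_{j/N_k}]\,p^{j/N_k}.
\]

\section{Completed algebraic closures} \label{sec:comp}

We first show that twist-recurrences in the present sense describe $C$, for
every $K$. The lemmas proved along the way are used again for $\Fbar$.

\begin{theorem} \label{completion}
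A series $x \in L$ lies in $C$ if and only if for each positive integer $n$
there exists $a$ such that $x$ is supported on
$a^{-1}\ZZ[1/p] \cup [n,\infty)$ and $\tau(x)$ satisfies a relation
\eqref{twist} modulo $p^n$.
\end{theorem}

Let $\cR$ be the ring of twist-recurrent sequences with $y_k \in F_k$. The
first lemma gives a formula for the truncations of an algebraic element. It
is akin to the interpolation of trace-compatible sequences in \cite{CC}.

\begin{lemma} \label{trace}
Let $x \in \Fbar$ be fixed by the open normal subgroup $H$ of $G$, and
define $\iota: \Gamma_H \to \cS$ by
\[
\iota(y) = \sum_{g \in G/H} g(x)\,\theta(gy).
\]
Then $\iota(\Gamma_H)$ is an \'etale submodule of $\cR$ of rank at most
$[F_\infty(x):F_\infty]$. If $\eta_i$ and $\eta_i^*$ are trace-dual bases of
$\Gamma_H[1/p]$ over $\cE^\dagger$, then
\begin{equation} \label{formula}
x = \sum_i \theta(\eta_i^*)\,\iota(\eta_i), \qquad
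\tau(x) = \iota(e), \quad \mbox{where } e = \sum_i T(\eta_i^*)\,\eta_i.
\end{equation}
We may take the $\eta_i$ and $\eta_i^*$ in $\Gamma_H$, so that
$\tau(x) \in \iota(\Gamma_H)$.
\end{lemma}
\begin{proof}
Write $\Gamma_H = \Gamma[\eta]$ and put $E_k = F_k(\theta_k(\eta))$. For
large $k$, the elements $\theta_k(g\eta)$ for $g \in G/H$ are distinct, lie
in $E_k$, and are all the roots of a polynomial over $F_k$. They are permuted
simply transitively by $G/H$. Hence $E_k/F_k$ is Galois with group $G/H$,
and $E_kF_\infty = \Fbar^H$. Since
$\theta_{k-1}(\eta) = \theta_k(\varphi\eta)$, we have
$E_{k-1} \subseteq E_k$ for large $k$. So for some $m$ we have $x \in E_m$
and $E_k = E_m \otimes_{F_m} F_k$ for $k \geq m$. Consequently
\begin{equation} \label{tr}
\iota(y)_k = \Tr_{E_k/F_k}(x\,\theta_k(y)) \in F_k
\qquad \mbox{for large $k$}.
\end{equation}

The map $\iota$ is $\Gamma$-linear and commutes with $\varphi$, so its image
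is \'etale. It factors through the coinvariants of the stabilizer of $x$,
which gives the bound on the rank. The first identity in \eqref{formula}
holds because $\sum_i \eta_i^*g(\eta_i)$ is $1$ for $g = 1$ and $0$ for the
other $g \in G/H$. The second follows on applying $T_k$ and using
\eqref{commute} and \eqref{tr}. The last assertion holds because $\Gamma_H$
is finite \'etale over $\Gamma$.
\end{proof}

Write $\tau_{a'}$ for the map $\tau$ formed with $a'$ in place of $a$. Call
a finite-dimensional $F$-subspace $V$ of $L$ \emph{stable} if
$\tau_{a'}(V) \subseteq V\theta(\Gt)$ for all multiples $a'$ of $a$. By
Lemma~\ref{trace}, every finite Galois extension of $F$ is stable. The next
lemma recovers a series from its truncations.

\begin{lemma} \label{recover}
Let $V$ be stable, $x \in L_a$ and $y \in V\theta(\Gt)$. Then there exists
$b \in V$ with $v(x-b) \geq \liminf_k v(T_kx - y_k)$.
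\end{lemma}
\begin{proof}
We may assume $x \notin V$. By Lemma~\ref{lead}(a), choose $b \in V$ with
$\mu = v(x-b) \notin v(V)$. Choose a multiple $a'$ of $a$ with
$a'\mu \in \ZZ[1/p]$. The terms of $\tau_{a'}(x-b) = \tau(x) - \tau_{a'}(b)$
eventually have valuation $\mu$. If the desired inequality failed, so would
the terms of $y - \tau_{a'}(b) \in V\theta(\Gt)$, contrary to
Lemma~\ref{lead}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
Given $x \in C$, choose $b \in \Fbar$ with $v(x-b) \geq n+1$, and $a$ with
$b \in L_a$. Then $x$ and $b$ have the same digits below $n+1$. By
Lemmas~\ref{etale} and~\ref{trace}, $\tau(b)$ satisfies a relation
\eqref{twist}, and $\tau(x)$ satisfies the same relation modulo $p^n$.

Conversely, fix $n$ and $a$ as in the statement. Changing $x$ modulo $p^n$,
we may assume $x \in L_a$. Let $A$ be the companion matrix of the relation
and $U$ as in Lemma~\ref{solve}, and put
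\begin{equation} \label{periods}
Y_k = (T_kx, T_{k-1}x, \dots, T_{k-r+1}x)^{\mathrm{t}}, \qquad
B_k = \theta_k(U^{-1})\,Y_k \in C^r.
\end{equation}
Then
$B_{k-1} - B_k = \theta_{k-1}(U^{-1})(Y_{k-1} - \theta_k(A)Y_k)$ has
valuation at least $n - 1/2$ for large $k$. So there is a single vector $B$
over a finite Galois extension $V$ of $F$ with $v(B_k - B) \geq n - 1/2$ for
all large $k$. Lemma~\ref{recover}, applied to the first entry of
$\theta(U)B$, gives $b \in V$ with $v(x-b) \geq n - 1/2$. As $n$ is
arbitrary, $x \in C$.
\end{proof}

When the relation holds exactly, the same argument gives much more. Let
$\cP$ be the ring of those $b \in C$ which, as constant sequences, lie in
the subring of $\cS$ generated by $\cR$ and $\theta(\Gt)$. It is stable
under $G$, and it contains $\Fbar$ by \eqref{formula}.

\begin{prop} \label{ring}
\begin{enumerate}
\item[(a)] If $b \in \cP$, then $\tau(b) \in \cR$.
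\item[(b)] Let $x \in L_a$ be nonzero with $\tau(x)$ twist-recurrent, and
let $\rho$ be the representation attached by Lemma~\ref{solve} to the
companion matrix of its minimal relation. Then $x$ is an $F$-linear
combination of the entries of a vector $B \in \cP^r$ with
$g(B) = \rho(g)^{-1}B$ for $g \in G$.
\item[(c)] The fixed field of $G$ on $\Frac \cP$ is $F_\infty$.
\end{enumerate}
In particular, the twist-recurrent series form a subring of $C$ containing
$\Fbar$.
\end{prop}
\begin{proof}
If $b = \sum \theta(e_i)z_i$ with $e_i \in \Gt$ and $z_i \in \cR$, then
$\tau(b) = \sum \theta(Te_i)z_i$ by \eqref{commute}. This proves (a).

In case (b), the vector $B_k$ of \eqref{periods} is eventually equal to a
constant $B$. Thus $B = \theta(U^{-1})Y$ has entries in $\cP$, and
$g(B) = \rho(g)^{-1}B$ because $G$ fixes $Y$. Let $V$ be the $F$-span of the
entries of $B$. If $T'$ denotes the map $T$ formed with a multiple $a'$ of
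$a$, then
\[
\tau_{a'}(B) = \theta(T'(U^{-1}))\,Y = \theta(T'(U^{-1})U)\,B,
\]
so $V$ is stable. Since $Y = \theta(U)B$, we have $\tau(x) \in V\theta(\Gt)$,
and Lemma~\ref{recover} gives $x \in V$.

For (c), let $\lambda = b'/b$ be fixed by $G$, with $b, b' \in \cP$.
Multiplying both by a rational power of $p$, we may assume $v(b) = 0$. By the
Ax--Sen--Tate theorem \cite{ax}, $\lambda$ is a limit of elements of
$F_\infty$. Since $T_k$ is $F_k$-linear and does not decrease valuations,
$T_kb' - \lambda T_kb$ tends to zero. This sequence is twist-recurrent by (a)
and Lemma~\ref{etale}, so it is eventually zero by Lemma~\ref{null}. As
$T_kb \neq 0$, we get $\lambda \in F_k$ for large $k$.

Finally, (a) and (b) show that the elements of $L_a$ with twist-recurrent
truncations form the ring $\cP \cap L_a$. Now use Proposition~\ref{LP}.
\end{proof}

\section{Algebraic closures}

We can now state the main result. Together with Proposition~\ref{LP}, it
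characterizes the series algebraic over $W(K_0)$ for any perfect field $K_0$
with algebraic closure $K$.

\begin{theorem} \label{main}
For $x \in L$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The series $x$ is algebraic over $W(K)$.
\item[(b)] For some $a$, the series $x$ lies in $L_a$, its truncations
$T_kx$ satisfy a relation \eqref{twist}, and there exist
$f_0, \dots, f_m \in \Gamma$, not all zero, such that
\begin{equation} \label{ode}
\lim_{k \to \infty}\ \sum_{l=0}^m \theta_k(f_l)
\sum_{j \in \ZZ} j^l\,[x_{j/N_k}]\,p^{j/N_k} = 0.
\end{equation}
\item[(c)] Either $x \in \{0,1\}$, or both $x$ and $1/(x^2-x)$ are
twist-recurrent.
\end{enumerate}
If $x$ has degree $d$ over $F$, both relations in (b) can be chosen of order
at most $d$.
\end{theorem}

By (c), $\Fbar$ is the largest subfield of the ring of twist-recurrent
series. This condition is modeled on a theorem of Harris and Sibuya
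\cite{HS} about reciprocals of solutions of linear differential equations,
and we follow the Galois-theoretic approach to that theorem (see
\cite{singer}). Condition (b) is in the spirit of the results on consistent
difference and differential systems in \cite{SS}.

For (b) we need two theorems about \emph{$(\varphi,\partial)$-modules} over
$\cE^\dagger$ or $\cE$. These are finite-dimensional vector spaces equipped
with a semilinear map $\varphi$ whose image spans, and an additive map
$\partial$ satisfying the Leibniz rule and
$\partial\varphi = p\varphi\partial$.
\begin{itemize}
\item (Kedlaya \cite[Theorem~5.1]{K4}.) Base extension of
$(\varphi,\partial)$-modules from $\cE^\dagger$ to $\cE$ is fully faithful.
(The theorem is stated there for stable lattices, which exist after
multiplying $\varphi$ by a power of $p$.)
\item (Tsuzuki \cite[Theorem~4.2.6]{tsuzuki}.) If a
$(\varphi,\partial)$-module over $\cE^\dagger$ has a basis on which
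$\varphi$ acts by a matrix in $\GL_r(\Gamma)$, then it acquires a basis of
$\varphi$-fixed vectors over $\Gamma_H[1/p]$ for some $H$.
\end{itemize}
Tsuzuki's theorem cannot be applied at once, since \eqref{ode} does not say
that $\partial$ preserves the module generated by the shifts of $\tau(x)$.
The following lemma deals with this point.

\begin{lemma} \label{finite}
Let $y \in \cR$ be bounded and nonzero, and suppose that its image in $\cB$
is killed by a nonzero operator $\sum f_l\partial^l$ with $f_l \in \Gamma$.
Let $A$ be the companion matrix of the minimal relation of $y$. Then the
matrix $U$ of Lemma~\ref{solve} has entries in some $\Gamma_H$, and so $\rho$
has finite image.
\end{lemma}
\begin{proof}
By Lemma~\ref{null}, $M = M_y$ embeds in $\cB$. Let $D_j$ be the
$\cE^\dagger$-span in $\cB$ of $M, \partial M, \dots, \partial^jM$, and let
$D$ be the union of the $D_j$. Since
$\varphi\partial^l = p^{-l}\partial^l\varphi$, each $\varphi^iy$ satisfies a
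differential equation, so $D$ is finite-dimensional. The map $\partial^j$
induces a linear surjection $M[1/p] \to D_j/D_{j-1}$ carrying $\varphi$ to
$p^j\varphi$. So $p^j\varphi$ acts on a suitable basis of $D_j/D_{j-1}$ by an
invertible matrix $A_j$ over $\Gamma$. In particular, $D$ is a
$(\varphi,\partial)$-module over $\cE^\dagger$.

We claim that over $\cE$ this filtration splits compatibly with $\varphi$,
say $D \otimes \cE = \bigoplus_j D^{(j)}$ with $D^{(0)} = M \otimes \cE$.
Suppose it has been split up to $D_{j-1}$. Then $p^{j-1}\varphi$ acts on some
basis $\mathbf{e}'$ of $D_{j-1} \otimes \cE$ by an integral matrix $A'$. Lift
the basis of $D_j/D_{j-1}$ to $\mathbf{e}$, so that
$\varphi\mathbf{e} = p^{-j}A_j\mathbf{e} + Z\mathbf{e}'$ for some $Z$. The
entries of $\mathbf{e} + X\mathbf{e}'$ span a $\varphi$-stable complement if
\[
X = A_j^{-1}(p^jZ + p\,\varphi(X)A'),
\]
and this equation has a solution over $\cE$ by contraction. This proves the
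claim.

Each $D^{(j)}$ carries a map $\partial_0$ making it a
$(\varphi,\partial)$-module. Indeed, its matrix $X$ must satisfy
$X = A_j^{-1}(p\,\varphi(X)A_j - \partial A_j)$, which is again solved by
contraction. Put $\kappa = \partial - \partial_0$ on $D \otimes \cE$. This map
is $\cE$-linear, and $\kappa\varphi = p\varphi\kappa$.

Comparing valuations of matrices shows that a linear map
$\lambda: D^{(j)} \to D^{(j')}$ with $\lambda\varphi = p^n\varphi\lambda$
vanishes unless $j' = j+n$. So $\kappa$ maps $D^{(j)}$ into $D^{(j+1)}$, and
hence so does the linear map $\lambda = [\partial_0, \kappa]$. But
$\lambda\varphi = p^2\varphi\lambda$, so $\lambda = 0$. Thus $\kappa$
commutes with $\partial$, and is a morphism from
$(D \otimes \cE, \varphi, \partial)$ to $(D \otimes \cE, p\varphi, \partial)$.
By full faithfulness, $\kappa$ preserves $D$.

Therefore $\partial_0$ preserves $D \cap D^{(0)} = M[1/p]$, and we may apply
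Tsuzuki's theorem to $(M[1/p], \varphi, \partial_0)$. It gives an invertible
solution $U'$ of $\varphi(U') = AU'$ over some $\Gamma_H[1/p]$. Then
$U \in U'\GL_r(\QQ_p)$, so $U$ has entries in
$\Gamma_H[1/p] \cap \Gt = \Gamma_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a). Then (c) holds by Proposition~\ref{ring}. Choose $a$ with
$x \in L_a$, and keep the notation of Lemma~\ref{trace} and its proof. By
Lemma~\ref{etale}, $\tau(x)$ satisfies a relation \eqref{twist} of order at
most $d$.

To obtain \eqref{ode}, put $\cB' = E_m \otimes_{F_m} \cB$. This is the ring
of bounded sequences with $y_k \in E_k$, modulo those tending to zero. Extend
$\partial$ to $\cB'$ by $E_m$-linearity; it then commutes with the trace to
$\cB$. Extend $\partial$ also to the \'etale extension $\Gamma_H$ of
$\Gamma$. The derivations $\partial\theta$ and $\theta\partial$ from
$\Gamma_H$ to $\cB'$ agree on $\Gamma$, hence everywhere. By \eqref{tr}, we
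get $\partial\iota(y) = \iota(\partial y)$ in $\cB$. So all the derivatives
of $\tau(x)$ lie in the image of $\iota(\Gamma_H)$, which has rank at most
$d$. This proves (b).

For the converses, we may assume $x \neq 0, 1$. It suffices to show that $x$
has finite orbit under $G$. Indeed, $x \in \cP$ by
Proposition~\ref{ring}(b), so the monic polynomial whose roots are the
elements of the orbit has coefficients in $F_\infty$ by
Proposition~\ref{ring}(c). Under (b), the orbit is finite by
Lemma~\ref{finite} and Proposition~\ref{ring}(b).

Assume (c), and choose $a$ which works for both $x$ and $x' = 1/(x^2-x)$. By
Proposition~\ref{ring}(b), $x$ and $x'$ lie in a finite-dimensional
$G$-stable $\QQ_p$-subspace $V$ of $C$. Let $\mathcal{G}$ be the Zariski
closure of the image of $G$ in $\GL(V \otimes_{\QQ_p} C)$, and
$\mathcal{G}^0$ its identity component. The maps $g \mapsto g(x)$ and
$g \mapsto g(x')$ extend to regular functions $f$ and $f'$ on $\mathcal{G}$,
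and $f(f-1)f' = 1$. By Rosenlicht's theorem \cite{rosenlicht}, an invertible
regular function on a connected algebraic group is a constant times a
character. So on $\mathcal{G}^0$ we have $f = x\chi$ and $f - 1 = (x-1)\chi'$
for characters $\chi, \chi'$. The relation $x\chi - (x-1)\chi' = 1$ forces
$\chi = 1$, by the linear independence of characters. Thus the preimage of
$\mathcal{G}^0$ in $G$, which has finite index, fixes $x$.
\end{proof}

Over $\QQ_p$, the two linear relations can be traded for one polynomial
relation. Let $\Gamma^0$ be the subring of $\Gamma$ consisting of the series
with coefficients in $\ZZ_p$.

\begin{theorem} \label{curve}
Let $K = \Fpbar$. Then $x \in L$ is algebraic over $\QQ_p$ if and only if,
for some $a$, we have $x \in L_a$ and there is a nonzero polynomial
$P(s,X) \in \Gamma^0[X]$ with $P(\varpi_k, T_kx) = 0$ for infinitely many
$k$. One can then choose $P$ so that this holds for all large $k$.
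\end{theorem}
\begin{proof}
Let $x \in L_a$ be algebraic over $\QQ_p$, and use the notation of
Lemma~\ref{trace}. By Krasner's lemma, the residue field of $\Gamma_H$ is
generated over $K((s))$ by an element whose minimal polynomial has
coefficients in $\FF_q[s, s^{-1}]$ for some $q$. Lifting this polynomial, we
may take $\eta$ algebraic over $\QQ_p(s)$. With $\eta_i = \eta^i$, all of the
$g\eta_i$ and $\eta_i^*$ are then algebraic over $\QQ_p(s)$. In particular,
$\eta_i^*$ has finite orbit under the coefficientwise action of $\sigma$, so
$T(\eta_i^*)$ is algebraic over $\Gamma^0$. By \eqref{formula}, $\tau(x)$ is
a sum of products of elements of $\cS$ which are integral over the field
$\theta(\Gamma^0[1/p])$. This gives $P$, vanishing for all large $k$.

Conversely, choose a nonprincipal ultrafilter containing the set of $k$ for
which the equation holds. The bounded sequences in $L$, modulo those tending
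to zero along the ultrafilter, form a field $\Omega$ with valuation
$\lim v(y_k)$. By \eqref{unit}, $\theta$ embeds $\Gt[1/p]$ in $\Omega$ with
its $p$-adic valuation. Since $K = \Fpbar$, each element of $W$ is fixed
modulo $p^n$ by a power of $\sigma$. So $\theta(F)$ coincides in $\Omega$
with the field $F$ of constant sequences.

Let $\cF \subset \Omega$ be generated by $\theta(\cE^\dagger)$ and $\tau(x)$.
It is finite over $\theta(\cE^\dagger)$, so it is discretely valued with
residue field finite over $K((s))$. The largest perfect subfield of this
residue field is $K$. Under this hypothesis, Epp's theorem \cite{epp} gives a
finite extension $E$ of $F$ such that $E\cF$ has the same value group as $E$.
An Eisenstein polynomial over $E$ remains Eisenstein over $E\cF$, so we may
enlarge $E$ to be Galois over $F$.

Suppose $x \notin E$. Choose $b \in E$ with $v(x-b) \notin v(E)$, and a
multiple $a'$ of $a$ with $a'v(x-b) \in \ZZ[1/p]$. By Lemma~\ref{trace},
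$\tau_{a'}(b)$ lies in the ring generated by $E$ and the image of a finite
\'etale extension of $\Gamma$. So $\tau(x) - \tau_{a'}(b)$ lies in an
unramified extension of $E\cF$. But its valuation is $v(x-b)$, a
contradiction. Hence $x \in \Fbar$.

Finally, let $\sigma$ act on $L$ through the digits. For infinitely many $k$,
all of the $T_k(\sigma^jx)$ are roots of the nonzero polynomial
$P(\varpi_k, X)$. So two of the series $\sigma^jx$ coincide, the digits of
$x$ lie in a finite field, and Proposition~\ref{LP} applies.
\end{proof}

\section{Transcendence}

We return to general $K$. The next result shows that the Galois action
accounts for every algebraic relation among twist-recurrent series.

\begin{theorem} \label{relations}
Let $\mathbf{x}$ be an $n$-tuple of elements of $L_a$ with twist-recurrent
truncations. Then the ideal of the orbit $G\mathbf{x}$ in
$C[X_1, \dots, X_n]$ is generated by the polynomials over $F_\infty$ which
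vanish at $\mathbf{x}$. In particular, the transcendence degree of
$F(\mathbf{x})$ over $F$ equals the dimension of the Zariski closure of
$G\mathbf{x}$.
\end{theorem}
\begin{proof}
A polynomial over $F_\infty$ which vanishes at $\mathbf{x}$ vanishes on the
orbit. Conversely, the polynomials of degree at most $d$ which vanish on the
orbit form a $C$-vector space which is stable under $G$ and is defined by
linear equations over $\cP$. Its basis in reduced echelon form is therefore
fixed by $G$ and has entries in $\Frac\cP$. Now apply
Proposition~\ref{ring}(c).
\end{proof}

For example, take $a = 1$, and for positive $j$ prime to $p$ put
\[
\alpha_j = \sum_{l \geq 1} p^{-j/p^l}, \qquad
u_j = \sum_{l \geq 1} t^{-j/p^l}.
\]
We have $T_k\alpha_j - T_{k-1}\alpha_j = \theta_k(t^{-j})$, so $\alpha_j$ is
twist-recurrent. Also $\varphi(u_j) - u_j = t^{-j}$, so $u_j \in \Gt$ and
$g(u_j) = u_j + \chi_j(g)$ for a character $\chi_j: G \to \ZZ_p$. Since
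$\alpha_j = T_k\alpha_j + \theta_k(u_j)$, we get
$g(\alpha_j) = \alpha_j + \chi_j(g)$. By Artin--Schreier theory the $\chi_j$
are linearly independent modulo $p$, so any $n$ of them map $G$ onto
$\ZZ_p^n$. Hence the $\alpha_j$ are algebraically independent over $F$. The
transcendence of $\alpha_1$ is the result of \cite{WY1}.

One might hope to replace the overconvergent coefficients in \eqref{twist} by
polynomials, or at least by power series. This is possible only in the
trivial case.

\begin{theorem} \label{rigid}
Let $x \in L_a$, and suppose that $\sum_{i=0}^r \theta_k(d_i)\,T_{k-i}x = 0$
for all large $k$, where $d_0, \dots, d_r \in W[[s]]$ are not all zero. Then
either $x \in F_\infty$ or $x$ is transcendental over $F$.
\end{theorem}
\begin{proof}
Assume that $x$ is algebraic and nonzero. By the proof of
Theorem~\ref{main}, Lemma~\ref{finite} applies to $y = \tau(x)$, so $U$ has
entries in some $\Gamma_H$. Put $\cK = \Frac W[[s]]$. Let $\cK'$ be the set
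of elements of $\Gamma_H[1/p]$ which lie in a finite-dimensional
$\varphi$-stable $\cK$-subspace. This is a ring, stable under $\varphi$ and
$G$. Each column of $U$ defines a $\varphi$-equivariant linear map
$M_y \to \Gamma_H$, so the entries of $U$ lie in $\cK'$. The elements
$1, s, \dots, s^{p-1}$ form a basis of $\cK$ over $\varphi(\cK)$ and are
linearly independent over $\varphi(\Gamma_H)$. Hence for every
finite-dimensional $\varphi$-stable $\cK$-subspace $Z$, the map
$\cK \otimes_{\varphi,\cK} Z \to Z$ is injective, and so bijective.

We claim that $\cK' \cap \cE^\dagger = \cK$. It suffices to consider a vector
$u$ over $\cE^\dagger$ with $\varphi(u) = Qu$, where $Q$ is an invertible
matrix over $\cK$. This vector is analytic on some annulus
$0 < v(s) \leq \epsilon$, while $Q$ and $Q^{-1}$ are meromorphic on the disc
$v(s) > 0$ with finitely many poles. The equation $u^\sigma(s^p) = Q(s)u(s)$
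extends $u$ meromorphically to $0 < v(s) \leq p\epsilon$, and by iteration to
the punctured disc.

Choose a rational $\delta > 0$ such that $Q$ and $Q^{-1}$ have no poles with
$\delta \leq v(s) < \infty$. Let $n_j$ be the number of poles of $u$ with
$p^j\delta \leq v(s) < p^{j+1}\delta$. Then $n_j = pn_{j+1}$ for all
$j \geq 0$, so all the $n_j$ vanish. For $\mu \geq \delta$, the Gauss
valuation $w(\mu)$ of $u$ on the circle $v(s) = \mu$ satisfies
$w(p\mu) \geq w(\mu) - c\mu$ for a constant $c$. So $w(p^j\delta) \geq -c'p^j$
for a constant $c'$, and $u$ has at worst a pole at $s = 0$. Thus $u$ has
finitely many poles in the disc. Clearing them by a polynomial gives a vector
over $W[[s]][1/p]$, which proves the claim.

It follows that $\cK'$ is a finite Galois extension of $\cK$, with
$\cK \otimes_{\varphi,\cK} \cK' \cong \cK'$. Its finite set of branch points
in the punctured disc therefore equals its own preimage under $\varphi$,
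which is \'etale of degree $p$ there. So this set is empty. Moreover, $\cK'$
is unramified at the prime $(p)$ of $W[[s]]$, because it lies in
$\Gamma_H[1/p]$. By purity of the branch locus and Abhyankar's lemma
\cite[Expos\'es~X, XIII]{SGA1}, $\cK' = \cK(s^{1/m})$ for some $m$ prime to
$p$. So $\rho$ is trivial on $\Gal(\Fbar/F_\infty(p^{1/(am)}))$. By
Proposition~\ref{ring}(b), $x \in F_\infty(p^{1/(am)})$. Thus the exponents
of $x$ have bounded denominators, and since $x \in L_a$, we get
$x \in F_\infty$.
\end{proof}

The conditions in Theorem~\ref{main} cannot be relaxed in the obvious ways.
The series $\alpha_1$ shows that \eqref{ode} cannot be omitted from (b). Next,
with $a = 1$, the series $\beta = \sum_{l \geq 1} p^{l + 1/p^l}$ satisfies
\[
\partial\tau(\beta) = 0 \mbox{ in } \cB, \qquad
(p\varphi - t^{p-1})(1 - \varphi)\tau(\beta) = 0, \qquad
T_k\beta - T_{k-1}\beta \to 0,
\]
and it is transcendental by Theorem~\ref{rigid}. So the relation
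\eqref{twist} must be monic, and must hold exactly rather than in the limit.

Finally, $1/(x^2-x)$ cannot be replaced by $1/x$ in (c). Expand the products
$\gamma = \prod_{l \geq 1}(1 + p^{1-1/p^l})$ and
$u = \prod_{l \geq 1}(1 + pt^{-1/p^l})$ as series. Then
$T_k\gamma = \theta_k(1 + p/t)\,T_{k-1}\gamma$, so the sequence
$\tau(\gamma)$ and its reciprocal lie in $\cR$. By Lemma~\ref{solve}, $u$ is
a unit of $\Gt$, and $\gamma = \tau(\gamma)\theta(u)$. Hence $\gamma$ and
$1/\gamma$ lie in $\cP \cap L_1$ and are twist-recurrent, although $\gamma$
is transcendental by Theorem~\ref{rigid}.

Our criteria involve infinitely many digits and infinite series of
coefficients, and we do not claim that they give a decision procedure. By
Theorem~\ref{rigid}, infinite series cannot be avoided in a recurrence of
this kind for any algebraic number whose exponents have unbounded
denominators.

\end{document}
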